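\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title{On digital nets in base two: star discrepancy, signed Takagi sums,\\
and a conjecture of Larcher and Pillichshammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Larcher and Pillichshammer from 2003 on digital $(0,m,2)$-nets over $\F_2$. It asserts that the net generated by the triangular all-ones matrix has unnormalized star discrepancy asymptotic to $m/5$, and that no digital $(0,m,2)$-net over $\F_2$ has a smaller leading constant. We first prove the former assertion, with an error of at most $3$. Then we disprove the latter: the triangular matrix whose rows list the Fibonacci numbers modulo $2$ generates a net with star discrepancy $6m/31+O(1)$. We also obtain the exact asymptotic constants of the two corresponding digital sequences. These results come from determining the maxima of certain truncated signed Takagi sums up to a bounded error.
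\end{abstract}

\section{Introduction}

We address two questions about the star discrepancy of digital nets in the unit square. By a theorem of Schmidt~\cite{Schmidt}, the unnormalized star discrepancy of $2^m$ points in the square is at least a constant times $m$. Digital $(0,m,2)$-nets over $\F_2$, the simplest members of a standard family of quasi-Monte Carlo point sets~\cite{DickPill}, attain this order. It is therefore their leading constants that distinguish them. Larcher and Pillichshammer~\cite{LP} proved that every such net has discrepancy at most $m/3+19/9$, so that the Hammersley net, with constant $1/3$, is asymptotically the worst one. They also found a much better net, generated by a triangular matrix of ones, and showed that its constant lies between $1/5$ and $0.226341\ldots$. They conjectured that this constant equals $1/5$, and that $1/5$ is the smallest constant attainable by digital $(0,m,2)$-nets over $\F_2$. Pillichshammer~\cite{Pill04} obtained the corresponding bounds for the associated digital sequence. To our knowledge, these bounds have not been improved; see the surveys~\cite{FaureKritzer,PillSurvey}.

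Our first aim is to prove that the constant of this net is indeed $1/5$. Our second aim is to show that the net is not optimal. Replacing every third diagonal of its generating matrix by zeros gives a net with the exact constant $6/31=0.193548\ldots$. Thus the first half of the conjecture is true and the second half is false. We do not determine the optimal constant.

Both results reduce to an extremal problem for sums of tent functions, in which a linear function of the binary digits decides which tents are present. The reduction is due to Pillichshammer~\cite{Pill04} and Faure~\cite{Faure05}. We solve the extremal problem by following the values of the sum at the two endpoints of nested dyadic intervals. An induction of this kind was used by Schied~\cite[Lemma 3.1]{Schied} and by Mishura and Schied~\cite[Lemma 3.2]{MishuraSchied}, who trace it to Galkina, to compute the maximum of Takagi--Landsberg functions. In those works every tent is present, and one pair of endpoint values dominates all others. Here several incomparable pairs must be carried along for a finite set of interval types. The resulting tables play the role of a sub-action in ergodic optimization~\cite{Jenkinson}. They are short enough to be checked by hand.

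Section~\ref{nets} states the results on nets and sequences, and Section~\ref{sums} states the underlying result on Takagi sums. The proofs follow in Section~\ref{proofs}.

\section{Main results}

For a finite set $P\subset[0,1)^2$, the unnormalized \emph{star discrepancy} is
$$D(P):=\sup_{s,\alpha\in[0,1]}\Big|\#\big(P\cap([0,s)\times[0,\alpha))\big)-s\alpha\,\#P\Big|.$$
Put $\varphi(y_1,\dots,y_m):=\sum_{i=1}^m y_i2^{-i}$ for $y\in\F_2^m$. Two $m\times m$ matrices $A,B$ over $\F_2$ generate the points $(\varphi(Av),\varphi(Bv))$, $v\in\F_2^m$. These points form a \emph{digital $(0,m,2)$-net} if every half-open dyadic rectangle of area $2^{-m}$ contains exactly one of them. We write $\delta_m$ for the minimum of $D(P)$ over all such nets.

Let $C=(c_{jl})_{j,l\ge0}$ be an infinite upper triangular matrix over $\F_2$ with ones on the diagonal. For an integer $n=\sum_{l\ge0}n_l2^l$ with digits $n_l\in\{0,1\}$, we set
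$$y_j(n):=\sum_{l\ge j}c_{jl}n_l \bmod 2,\qquad x_n:=\sum_{j\ge0}y_j(n)2^{-j-1}.$$
Then $(x_n)_{n\ge0}$ is the \emph{digital sequence} generated by $C$. Its discrepancy function and its star discrepancy are
$$E_N(\alpha):=\#\{0\le n<N\,|\,x_n<\alpha\}-N\alpha,\qquad D_N(C):=\sup_{\alpha\in[0,1]}|E_N(\alpha)|.$$
Once the digits $n_l$ with $l\ge j$ are fixed, the map $(n_0,\dots,n_{j-1})\mapsto(y_0,\dots,y_{j-1})$ is a bijection. Hence
$$P_m(C):=\big\{(n2^{-m},x_n)\,\big|\,0\le n<2^m\big\}$$
is a digital $(0,m,2)$-net. We will work with the two Toeplitz matrices
$$U=\begin{pmatrix}1&1&1&1&1&\cdots\\0&1&1&1&1&\cdots\\0&0&1&1&1&\cdots\\&&&\ddots&&\end{pmatrix},\qquad
V=\begin{pmatrix}1&0&1&1&0&1&1&\cdots\\0&1&0&1&1&0&1&\cdots\\0&0&1&0&1&1&0&\cdots\\&&&\ddots&&&&\end{pmatrix}.$$
For $l\ge j$, the $(j,l)$ entry of $U$ is always $1$, while that of $V$ is $0$ if $l-j\equiv1\pmod 3$ and $1$ otherwise. So each row of $V$, read from the diagonal, lists the Fibonacci numbers $1,2,3,5,8,\dots$ modulo $2$.

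\subsection{The star discrepancy of the nets and sequences}\label{nets}

The net $P_m(U)$ is the one studied in~\cite{LP}. Reversing the order of the digits of $n$ shows that it is generated by the identity matrix together with the matrix that has ones exactly on and above the antidiagonal. The conjecture of Larcher and Pillichshammer consists of the two statements
\begin{equation}\label{conj}
\lim_{m\to\infty}\frac{D(P_m(U))}m=\frac15\qquad\text{and}\qquad\lim_{m\to\infty}\frac{\delta_m}m=\frac15 .
\end{equation}
Our first theorem confirms the first of them. What is new here is the upper bound.

\begin{theorem}\label{U thm}
For every $m\ge1$,
$$\frac m5\le D(P_m(U))\le\frac m5+\frac{38}{15}.$$
\end{theorem}

The next theorem refutes the second statement in \eqref{conj}.

\begin{theorem}\label{V thm}
For every $m\ge1$,
$$\frac{6m}{31}\le D(P_m(V))\le\frac{6m}{31}+\frac{83}{31}.$$
In particular, $\limsup_{m\to\infty}\delta_m/m\le 6/31<1/5$, and $D(P_m(V))<m/5\le D(P_m(U))$ for all $m\ge416$.
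\end{theorem}

For the sequence generated by $U$, it was shown in~\cite{Pill04} that
$$\frac1{5\log2}\le\limsup_{N\to\infty}\frac{D_N(U)}{\log N}\le\frac{5099}{22528\log 2}=0.3265\ldots.$$
We close this gap and find a digital sequence with a smaller constant.

\begin{corollary}\label{seq cor}
We have
$$\limsup_{N\to\infty}\frac{D_N(U)}{\log N}=\frac1{5\log2}=0.2885\ldots,\qquad
\limsup_{N\to\infty}\frac{D_N(V)}{\log N}=\frac6{31\log2}=0.2792\ldots.$$
\end{corollary}

\begin{remark}
These results concern purely linear constructions. If digital shifts are allowed, then the Hammersley net can be improved to the constant $1/6$; see Faure~\cite{Faure81} and Kritzer et al.~\cite{KLP}. Digit permutations in larger bases give still smaller constants~\cite{Ostro}. It is also known that $1/6$ cannot be beaten by the nets $P_m(C)$; see~\cite{FaurePill}. The best constant for these nets therefore lies in $[1/6,6/31]$. Its exact value remains open, as does the asymptotic behavior of $\delta_m/m$.
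\end{remark}

\subsection{Maxima of truncated signed Takagi sums}\label{sums}

Let $\|u\|$ denote the distance from $u$ to the nearest integer. For $t\in[0,1)$ we write $t=\sum_{i\ge1}\beta_i2^{-i}$, using the terminating expansion for dyadic rationals. Let $C$ be $U$ or $V$, with first row $(1,f_1,f_2,\dots)$, and put
\begin{equation}\label{theta}
\theta_k(t):=\sum_{i=1}^kf_i\,\beta_{k+1-i}\bmod 2,\qquad k\ge0.
\end{equation}
For $a\in\{0,1\}$ and $m\ge1$, we define
\begin{equation}\label{F}
F^a_m(t):=\sum_{k=0}^{m-1}\one_{\{\theta_k(t)=a\}}\,\|2^kt\|,\qquad 0\le t<1,
\end{equation}
and $F^a_m(1):=0$. Thus $F_m^0+F_m^1$ and $F_m^0-F_m^1$ are truncations of Takagi--Landsberg series $\sum_k\pm2^{-kH}\|2^kt\|$ with $H=0$, the former with all signs positive.

Let $\T_k:=\{i2^{-k}\,|\,0\le i\le2^k\}$. A half-open interval between two neighboring points of $\T_k$ will be called a \emph{dyadic interval of generation $k$}. On each such interval $\theta_k$ is constant, and $\|2^kt\|$ vanishes at its endpoints. So $F^a_m$ is continuous, it is affine on the dyadic intervals of generation $m$, and $F_m^a=F_k^a$ on $\T_k$ whenever $m\ge k\ge1$.

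\begin{theorem}\label{max thm}
The following statements hold for all $m\ge1$.
\begin{enumerate}
\item[\rm(a)] For $C=U$,
$$\frac m5\le F_m^0\Big(\frac15\Big)\le\max_{a\in\{0,1\}}\max_{t\in[0,1]}F^a_m(t)\le\frac m5+\frac8{15}.$$
\item[\rm(b)] For $C=V$,
$$\frac{6m}{31}\le F_m^0\Big(\frac7{31}\Big)\le\max_{a\in\{0,1\}}\max_{t\in[0,1]}F^a_m(t)\le\frac{6m}{31}+\frac{21}{31}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Here is an informal explanation of why $V$ does better than $U$. By \eqref{recurrence} below, the indices $k$ split into $L$ residue classes, with $L=2$ for $U$ and $L=3$ for $V$. Along each class, $\theta_k$ changes its value exactly after those indices with $\beta_{k+1}\ne\beta_{k+2}$, which are the indices of the large terms $\|2^kt\|\ge1/4$. So the large terms are dealt out in turn to $F^0_m$ and $F^1_m$. For $L=2$ and $t=1/5$, all the small terms lie in one residue class and end up in $F^0_m$. For $L=3$, every residue class meets both the small and the large terms of this pattern.
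\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{max thm}}

We treat both matrices together, using the parameters
$$(L,b,g):=(2,15,6)\quad\text{for }C=U,\qquad (L,b,g):=(3,31,12)\quad\text{for }C=V.$$
Then $g/(2b)$ equals $1/5$ and $6/31$, respectively. For $U$ we have $\theta_k=\beta_1+\dots+\beta_k$ modulo $2$. For $V$ we have $(f_1,f_2,f_3)=(0,1,1)$ and $f_{i+3}=f_i$. In both cases \eqref{theta} gives
\begin{equation}\label{recurrence}
\theta_{k+L}\equiv\theta_k+\beta_{k+1}+\beta_{k+2}\pmod 2,\qquad k\ge0.
\end{equation}

Fix $a\in\{0,1\}$ and let $\eta_k:=\theta_k+a\bmod2$. The $k^{\text{th}}$ tent is present in \eqref{F} if and only if $\eta_k=0$, and $(\eta_k)$ also satisfies \eqref{recurrence}.

Let $I$ be a dyadic interval of generation $k\ge1$. Its \emph{type} is the binary word
$$\sigma(I):=\eta_{k-1}\,\eta_k\cdots\eta_{k+L-2}$$
of length $L$. This word depends only on $\beta_1,\dots,\beta_k$, and hence only on $I$; for $L=3$ this uses $f_1=0$. Exactly one endpoint $u$ of $I$ belongs to $\T_{k-1}$. We call $u$ the \emph{old} endpoint and the other endpoint $v$ the \emph{new} one. We record the normalized endpoint values in the pair
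$$z(I):=\big(2b\,F_k^a(u)-gk,\ \ 2b\,F_k^a(v)-gk\big).$$

\begin{lemma}\label{step lemma}
Let $I$ be a dyadic interval of generation $k\ge1$ with $\sigma(I)=\sigma_1\cdots\sigma_L$ and $z(I)=(X,Y)$. The two halves of $I$ have the types $\sigma_2\cdots\sigma_L\varepsilon$, $\varepsilon\in\{0,1\}$. The half $I'$ corresponding to $\varepsilon$ satisfies $z(I')=\Phi_{\sigma,\varepsilon}(X,Y)$, where
\begin{equation}\label{Phi}
\Phi_{\sigma,\varepsilon}(X,Y):=\Big(X\one_{\{\varepsilon=\sigma_1\}}+Y\one_{\{\varepsilon\ne\sigma_1\}}-g,\ \ \frac{X+Y}2+b\,\one_{\{\sigma_2=0\}}-g\Big).
\end{equation}
\end{lemma}

\begin{proof}
The type of a half $I'$ is $\eta_k\cdots\eta_{k+L-1}$. By \eqref{recurrence}, its last letter is
$$\varepsilon\equiv\sigma_1+\beta_k+\beta_{k+1}\pmod2 .$$
So the two choices of $\beta_{k+1}$ give the two values of $\varepsilon$.

The old endpoint $u$ of $I$ is its left endpoint if $\beta_k=0$ and its right endpoint if $\beta_k=1$. Hence $u$ is an endpoint of $I'$ if and only if $\beta_{k+1}=\beta_k$, that is, if and only if $\varepsilon=\sigma_1$. Otherwise $v$ is an endpoint of $I'$. In either case, this inherited point is the old endpoint of $I'$, and $F^a_{k+1}=F^a_k$ there. This gives the first coordinate in \eqref{Phi}.

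The new endpoint of $I'$ is the midpoint $w$ of $I$. Since $F_k^a$ is affine on $I$ and $\|2^kw\|=1/2$, we have
$$F^a_{k+1}(w)=\frac{F_k^a(u)+F_k^a(v)}2+\frac12\one_{\{\eta_k=0\}}.$$
As $\eta_k=\sigma_2$, this gives the second coordinate.
\end{proof}

We order pairs coordinatewise. Note that each map $\Phi_{\sigma,\varepsilon}$ is nondecreasing for this order. For every type $\sigma$, let $\mathcal Z_\sigma$ be the set consisting of the one or two pairs listed next to $\sigma$ in the second column of the relevant table below. The third and fourth columns give the type $\sigma_2\cdots\sigma_L\varepsilon$ and the image of the pair under \eqref{Phi}.

For $C=U$, where $b=15$ and $g=6$, the table is
$$\begin{array}{c|c||cc|cc}
\sigma&(X,Y)&\multicolumn{2}{c|}{\varepsilon=0}&\multicolumn{2}{c}{\varepsilon=1}\\\hline
00&(0,14)&00&(-6,16)&01&(8,16)\\
00&(-6,16)&00&(-12,14)&01&(10,14)\\
01&(10,14)&10&(4,6)&11&(8,6)\\
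01&(8,16)&10&(2,6)&11&(10,6)\\
10&(4,6)&00&(0,14)&01&(-2,14)\\
11&(10,6)&10&(0,2)&11&(4,2)
\end{array}$$
For $C=V$, where $b=31$ and $g=12$, the table is
$$\begin{array}{c|c||cc|cc}
\sigma&(X,Y)&\multicolumn{2}{c|}{\varepsilon=0}&\multicolumn{2}{c}{\varepsilon=1}\\\hline
000&(0,22)&000&(-12,30)&001&(10,30)\\
000&(-12,30)&000&(-24,28)&001&(18,28)\\
001&(18,28)&010&(6,42)&011&(16,42)\\
001&(10,30)&010&(-2,39)&011&(18,39)\\
010&(6,42)&100&(-6,12)&101&(30,12)\\
011&(18,42)&110&(6,18)&111&(30,18)\\
100&(-6,12)&000&(0,22)&001&(-18,22)\\
100&(6,0)&000&(-12,22)&001&(-6,22)\\
101&(30,12)&010&(0,40)&011&(18,40)\\
110&(6,18)&100&(6,0)&101&(-6,0)\\
111&(30,18)&110&(6,12)&111&(18,12)
\end{array}$$

\begin{lemma}\label{table lemma}
For every dyadic interval $I$ of generation $k\ge1$, there is $\zeta\in\mathcal Z_{\sigma(I)}$ with $z(I)\le\zeta$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, we have $\sigma_1=\eta_0=a$ and $z(I)=(-g,\,b\one_{\{a=0\}}-g)$. For $U$, this pair is $(-6,9)$ if $\sigma_1=0$ and $(-6,-6)$ if $\sigma_1=1$. For $V$, it is $(-12,19)$ if $\sigma_1=0$ and $(-12,-12)$ if $\sigma_1=1$. In each case it lies below every pair that is listed for a type with this first letter.

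For the induction step, observe that every image in the last two columns of each table lies below a pair that the second column lists for the type of that image. Now let $I$ have type $\sigma$, suppose that $z(I)\le\zeta\in\mathcal Z_\sigma$, and let $I'$ be the half of $I$ corresponding to $\varepsilon$. Lemma~\ref{step lemma} and monotonicity give
$$z(I')=\Phi_{\sigma,\varepsilon}(z(I))\le\Phi_{\sigma,\varepsilon}(\zeta)\le\zeta'$$
for some $\zeta'\in\mathcal Z_{\sigma(I')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max thm}]
The function $F_m^a$ attains its maximum at an endpoint of a dyadic interval of generation $m$. The largest coordinate of a listed pair is $16$ for $U$ and $42$ for $V$. Lemma~\ref{table lemma} therefore yields
$$30F_m^a\le6m+16\quad\text{for }U,\qquad 62F_m^a\le12m+42\quad\text{for }V.$$
These are the upper bounds.

For the lower bound in (a), note that the binary digits of $1/5$ repeat the block $0011$. Hence $(\theta_k)_{k\ge0}$ repeats the block $0,0,0,1$, and the numbers $5\|2^k/5\|$ repeat the block $1,2,1,2$. So $5F_m^0(1/5)$ equals $1,3,4,4$ for $m=1,2,3,4$, and it increases by $4$ when $m$ increases by $4$. It is thus at least $m$.

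For (b), the binary digits of $7/31$ repeat the block $00111$. From \eqref{theta} and \eqref{recurrence} we get
$$(\theta_0,\dots,\theta_7)=(0,0,0,0,1,0,0,0).$$
Since $(\theta_5,\theta_6,\theta_7)=(\theta_0,\theta_1,\theta_2)$, the sequence $(\theta_k)$ repeats the block $0,0,0,0,1$. The numbers $31\|2^k\cdot7/31\|$ repeat the block $7,14,3,6,12$. So $31F_m^0(7/31)$ equals $7,21,24,30,30$ for $m=1,\dots,5$, and it increases by $30$ when $m$ increases by $5$. It is thus at least $6m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{U thm} and~\ref{V thm} and Corollary~\ref{seq cor}}

The following formula is a special case of results in~\cite{Faure05}; see also~\cite{Pill04}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{formula lemma}
Let $C$ be upper triangular with ones on the diagonal, let $N=\sum_lN_l2^l\ge1$ with $N_l\in\{0,1\}$, and put $\tau_j:=\sum_{l>j}c_{jl}N_l\bmod2$. Then
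$$\sup_{\alpha\in[0,1]}E_N(\alpha)=\sum_{j\ge0:\ \tau_j=0}\Big\|\frac N{2^{j+1}}\Big\|,\qquad
-\inf_{\alpha\in[0,1]}E_N(\alpha)=\sum_{j\ge0:\ \tau_j=1}\Big\|\frac N{2^{j+1}}\Big\|.$$
\end{lemma}

\begin{proof}
Write $r_j:=\|N/2^{j+1}\|$, and let $\rho_j$ be the fractional part of $N/2^j$. Let $M_j^+$ and $M_j^-$ be the maximum and the minimum of $E_N$ on $\T_j$. Since $E_N(0)=E_N(1)=0$, we have $M_0^\pm=0$, and we may identify the points $0$ and $1$. We claim that
\begin{equation}\label{claim}
M^+_{j+1}=M^+_j+r_j\one_{\{\tau_j=0\}},\qquad M^-_{j+1}=M^-_j-r_j\one_{\{\tau_j=1\}}.
\end{equation}
The lemma follows from \eqref{claim}, because $E_N$ is left-continuous and $\bigcup_j\T_j$ is dense.

Each complete block of indices $\{h2^j,\dots,(h+1)2^j-1\}$ puts exactly one point $x_n$ into each dyadic interval $I$ of generation $j$. So $I$ contains $\lfloor N/2^j\rfloor+\xi$ of the points $x_0,\dots,x_{N-1}$, where $\xi\in\{0,1\}$ is the contribution of the last, incomplete block. The increment of $E_N$ over $I$ is $\xi-\rho_j$. We call $I$ \emph{rising} if $\xi=1$ and \emph{falling} if $\xi=0$. The increment is strictly positive on rising intervals. If $\rho_j>0$, it is strictly negative on falling intervals.

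Next we compare the two halves of $I$. The indices below $2^{j+1}\lfloor N/2^{j+1}\rfloor$ put equally many points into both halves. Every remaining index $n<N$ has the same digits as $N$ in the positions $l>j$, and so $y_j(n)\equiv n_j+\tau_j$ modulo $2$. Call the left half of $I$ \emph{preferred} if $\tau_j=0$, and the right half if $\tau_j=1$.
\begin{itemize}
\item If $N_j=0$, the remaining indices have $n_j=0$. They put $\xi$ points into the preferred half and none into the other.
\item If $N_j=1$, they consist of a complete block with $n_j=0$ and the incomplete block with $n_j=1$. They put one point into the preferred half and $\xi$ points into the other.
\end{itemize}
Call $I$ \emph{active} if it is rising and $N_j=0$, or falling and $N_j=1$. The value of $E_N$ at the midpoint of $I$ is then the mean of its two endpoint values, plus $(-1)^{\tau_j}/2$ if $I$ is active.

We have $r_j=\rho_j/2$ if $N_j=0$ and $r_j=(1-\rho_j)/2$ if $N_j=1$. In both cases, the endpoint values of an active interval differ by $1-2r_j$. Its midpoint value is therefore the larger endpoint value plus $r_j$ if $\tau_j=0$, and the smaller endpoint value minus $r_j$ if $\tau_j=1$.

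Suppose that $\tau_j=0$. By what we have shown, $M_{j+1}^-=M_j^-$ and $M_j^+\le M^+_{j+1}\le M_j^++r_j$. If $r_j=0$, we are done. Otherwise, it suffices to show that a maximizer $s$ of $E_N$ on $\T_j$ is an endpoint of an active interval. If $N_j=1$, the interval to the right of $s$ cannot be rising, so it is active. If $N_j=0$, then $\rho_j=2r_j>0$, so the interval to the left of $s$ cannot be falling, and it is active.

For $\tau_j=1$, the same argument applies to a minimizer, with left and right interchanged. This proves \eqref{claim}.
\end{proof}

\begin{lemma}\label{transfer lemma}
Let $C$ be $U$ or $V$, let $m\ge1$, and put $K_m:=\max_{a\in\{0,1\}}\max_{t\in[0,1]}F_m^a(t)$. Then
$$K_m\le\max_{1\le N\le2^m}D_N(C)\le K_m+1\qquad\text{and}\qquad K_m\le D(P_m(C))\le K_m+2.$$
\end{lemma}

\begin{proof}
Let $1\le N<2^m$ and $t:=N2^{-m}$, so that $\beta_i=N_{m-i}$ for $1\le i\le m$. For $0\le k<m$ and $j=m-1-k$, we have $\|N/2^{j+1}\|=\|2^kt\|$ and $\tau_j=\theta_k(t)$. For $j\ge m$, we have $\tau_j=0$, and the corresponding terms $\|N/2^{j+1}\|=N/2^{j+1}$ add up to $t$. Lemma~\ref{formula lemma} thus gives
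\begin{equation}\label{DN}
D_N(C)=\max\big\{t+F_m^0(t),\ F_m^1(t)\big\}.
\end{equation}
For $N=2^m$, the terms with $j<m$ vanish, and \eqref{DN} holds with $t=1$. The functions $F_m^a$ are nonnegative, vanish at $0$, and attain their maxima on $\T_m$. So \eqref{DN} implies the first assertion.

Now let $s\in(0,1]$ and $N:=\lceil2^ms\rceil$. For $\alpha\in[0,1]$,
$$\#\big(P_m(C)\cap([0,s)\times[0,\alpha))\big)-2^ms\alpha=E_N(\alpha)+(N-2^ms)\alpha .$$
The last term lies in $[0,1)$ and vanishes for $s=N2^{-m}$. Hence
$$\max_{1\le N\le 2^m}D_N(C)\le D(P_m(C))\le\max_{1\le N\le2^m}D_N(C)+1,$$
and the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{U thm} and~\ref{V thm}]
By Theorem~\ref{max thm}, we have $m/5\le K_m\le m/5+8/15$ for $U$ and $6m/31\le K_m\le6m/31+21/31$ for $V$. Lemma~\ref{transfer lemma} turns these inequalities into the stated bounds. Since $P_m(V)$ is a digital $(0,m,2)$-net, we get $\delta_m\le(6m+83)/31$. Finally, $(6m+83)/31<m/5$ holds if and only if $m>415$.
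\end{proof}

\begin{proof}[Proof of Corollary~\ref{seq cor}]
Let $\gamma=1/5$ for $C=U$ and $\gamma=6/31$ for $C=V$. For $N\ge2$, apply Theorem~\ref{max thm} and Lemma~\ref{transfer lemma} with $m=\lceil\log_2N\rceil$. This gives $D_N(C)\le\gamma\lceil\log_2N\rceil+2$, so the limit superior is at most $\gamma/\log2$.

The same two results provide, for each $m$, an integer $N(m)\le2^m$ with
$$D_{N(m)}(C)\ge\gamma m\ge\gamma\log_2N(m).$$
Since $D_N(C)\le N$, we have $N(m)\to\infty$. The limit superior is therefore at least $\gamma/\log2$.
\end{proof}

\end{document}
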